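\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Differential invariance of the multiplicity by counting sheets]
{A short proof of the differential invariance of the multiplicity of analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampaio proved that a homeomorphism between real analytic germs preserves the multiplicity mod 2 if it has an invertible derivative at the origin. We give a short proof, which counts the sheets of one linear projection over two concentric balls. It needs no blowing-up, relative multiplicities, subanalytic geometry or homology. We also apply the same count to the complex version of the theorem.
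\end{abstract}

\maketitle

\section{Introduction}

The multiplicity of a complex analytic germ is unchanged by $C^1$ diffeomorphisms, as R. Ephraim \cite{Ephraim:C1} and D. Trotman \cite{Trotman} showed for hypersurfaces. In 1983, Y.-N. Gau and J. Lipman \cite{GL} found that differentiability at a single point is enough, in any codimension.

\begin{theorem}[Gau--Lipman]\label{thm:GL}
Two complex analytic germs at $0\in\C^N$ have the same multiplicity if one is carried onto the other by a homeomorphism of $(\C^N,0)$ which, together with its inverse, is real differentiable at $0$.
\end{theorem}

These results were prompted by O. Zariski's question \cite{Zariski} whether the embedded topology of a complex hypersurface determines its multiplicity. For real analytic germs one studies the parity of the multiplicity. Topology does not determine it: the plane curves $y=0$ and $y^3=x^2$ are both graphs of continuous functions, and their multiplicities are $1$ and $2$.

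The parity is a bi-Lipschitz invariant of curves, by work of J.-J. Risler \cite{Risler}. Its invariance under subanalytic arc-analytic bi-Lipschitz homeomorphisms, a problem raised by T. Fukui, K. Kurdyka and L. Paunescu \cite{FKP}, was established by G. Valette \cite{Valette} for hypersurfaces and by A. Fernandes, Z. Jelonek and J. E. Sampaio \cite{FJS} in general. The last three authors show in \cite{FJS2} that arc-analyticity cannot be omitted. The real counterpart of Theorem \ref{thm:GL} is due to Sampaio \cite[Theorem 3.1]{Sampaio}, and is stated below as Theorem \ref{thm:real}.

The purpose of this note is to simplify the proof of that theorem. The proof in \cite{Sampaio} lifts the homeomorphism to the spherical blowing-up. It uses results of W. Paw\l ucki \cite{Pawlucki} to find simple points on the boundary of the strict transform, and attaches to them the relative multiplicities of K. Kurdyka and G. Raby \cite{KR}. It then recovers the parity from the part of the tangent cone where these numbers are odd. The later generalization in \cite{Sampaio:BS} uses the same apparatus.

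We work instead at one small positive scale. There each germ is a disjoint union of graphs over a suitable ball, and the number of graphs has the parity of the multiplicity. A homeomorphism that moves points by at most half the radius cannot change this number. So we never have to ask how the graphs converge to the tangent cone.

Several ingredients are not new. Pairing conjugate points to obtain the parity is classical, and is done in \cite[Section 2]{Sampaio}. The decomposition into graphs over a thin cone occurs in the proof of \cite[Claim 3.1.3]{Sampaio}. Connected components near a tangent direction are counted in \cite{KR}, and such counts are transported by homeomorphisms in \cite{Valette,FS,Sampaio}. Our contribution is the direct comparison of the total numbers of graphs (Claim \ref{claim:compare}), which makes the apparatus above unnecessary.

Section \ref{sec:prelim} recalls the definition of the multiplicity and draws one consequence from it. Section \ref{sec:real} proves the real theorem. Section \ref{sec:complex}, which is not needed for the real case, proves the complex version \cite[Theorem 4.1]{Sampaio}. There we keep Sampaio's outline, but derive each step from Section \ref{sec:prelim} and elementary algebraic geometry.

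\section{Preliminaries}\label{sec:prelim}

All germs are taken at the origin and are represented in small balls centred there. They need not be pure dimensional. The dimension of a real analytic germ is the topological dimension of its small representatives, so homeomorphic analytic germs have the same dimension.

\begin{definition}
For a germ $Z$ and $t>0$, put $Z_t=t^{-1}Z$. The {\bf tangent cone} $C(Z)$ is the set of limits of convergent sequences $z_i\in Z_{t_i}$ with $t_i\to0^+$.
\end{definition}

\subsection{Multiplicity and sheets}

We use the following textbook facts, which underlie the definition of the multiplicity. For (a) and (b) see \cite[Sections 3, 8 and 11]{Chirka} or \cite[Chapter 7]{Whitney}; for (c) see \cite[pp.~91--93]{Narasimhan}. Let $Z\subset\C^N$ be a complex analytic germ of dimension $d\geq1$.

\begin{itemize}
\item[(a)] $C(Z)$ is a complex algebraic cone of dimension $d$. A linear map $\pi\colon\C^N\to\C^d$ is called {\bf transversal} to $Z$ if $\ker\pi\cap C(Z)=\{0\}$. Such maps form a non-empty Zariski open set of matrices.
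\item[(b)] If $\pi$ is transversal to $Z$, there is a holomorphic function $\delta\not\equiv0$ on a ball $\Delta$ about $0\in\C^d$ such that $\pi|_Z$ is a finite covering over $\Delta\setminus\delta^{-1}(0)$. Its degree does not depend on $\pi$ and is the {\bf multiplicity} $m(Z)$.
\item[(c)] For a real analytic germ $X\subset\R^N$, let $X_\C\subset\C^N$ be the smallest complex analytic germ containing it. Then $X_\C$ is invariant under conjugation, $X_\C\cap\R^N=X$ and $\dim_\C X_\C=\dim_\R X$. One defines $m(X)=m(X_\C)$.
\end{itemize}

A point has multiplicity $1$. Clearly $m(Z)$ is invariant under complex linear isomorphisms, and hence $m(X)$ is invariant under real ones.

\begin{lemma}\label{lem:sheets}
Let $\pi$ be transversal to $Z$, and let $m=m(Z)$. There is a non-zero homogeneous polynomial $h_Z$ on $\C^d$ with the following property. If $h_Z$ has no zero on a compact convex set $D\subset\C^d$, then there are $\varepsilon>0$ and bounded continuous maps
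$$s_1,\dots,s_m\colon D\times(0,\varepsilon)\to\C^N$$
whose values at each $(w,t)$ are distinct and make up $Z_t\cap\pi^{-1}(w)$.
\end{lemma}

\begin{proof}
We may assume that $\|z\|\leq c\|\pi(z)\|$ on $Z$ for some $c$. Indeed, if this failed on every representative, $\ker\pi\cap C(Z)$ would contain a unit vector.

Let $h_Z$ be the lowest non-zero homogeneous term of $\delta$, and let $e$ be its degree. As $t\to0^+$, we have $t^{-e}\delta(tw)\to h_Z(w)$ uniformly on $D$. So for small $\varepsilon$ the map $(w,t)\mapsto tw$ sends the convex set $D\times(0,\varepsilon)$ into $\Delta\setminus\delta^{-1}(0)$. By (b), it has $m$ continuous lifts to $Z$, which are distinct at every point. Dividing them by $t$ gives the maps $s_i$, and $\|s_i(w,t)\|\leq c\|w\|$.
\end{proof}

\begin{definition}
The sets $s_i(D,t)$ are the {\bf sheets} of $Z_t$ over $D$.
\end{definition}

The sheets are pairwise disjoint and compact, and $\pi$ maps each of them homeomorphically onto $D$. Thus they are the connected components of $Z_t\cap\pi^{-1}(D)$.

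\section{Proof of the real Gau--Lipman theorem}\label{sec:real}

\begin{theorem}[Sampaio]\label{thm:real}
Let $X,Y\subset\R^N$ be real analytic sets through $0$. Suppose that a map $\varphi\colon(\R^N,0)\to(\R^N,0)$ is differentiable at $0$, has invertible derivative $D\varphi_0$, and restricts to a homeomorphism of germs $(X,0)\to(Y,0)$. Then $m(X)\equiv m(Y)\pmod 2$.
\end{theorem}

\begin{proof}
Replacing $X$ by $D\varphi_0(X)$ and $\varphi$ by $\varphi\circ(D\varphi_0)^{-1}$, we may assume that $\varphi(x)=x+o(\|x\|)$. Let $\psi\colon(Y,0)\to(X,0)$ be the inverse of $\varphi|_X$. Since $\psi$ is continuous and $\|\varphi(x)\|/\|x\|\to1$, we also have $\psi(y)=y+o(\|y\|)$.

Let $d$ be the common dimension of the two germs; we may assume $d\geq1$. Real matrices are Zariski dense among complex ones, so some $\pi\colon\C^N\to\C^d$ with real coefficients is transversal to both $X_\C$ and $Y_\C$. The non-zero polynomial $h_{X_\C}h_{Y_\C}$ has no zero on some closed ball $D\subset\R^d$. As it is homogeneous, we can dilate $D$ to have radius $2$. Let $v$ be the centre of $D$, and let $D'\subset\R^d$ be the closed ball with centre $v$ and radius $1$.

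Put $\varphi_t(x)=\varphi(tx)/t$ and $\psi_t(y)=\psi(ty)/t$. By Lemma \ref{lem:sheets}, the points of $X_t$ and $Y_t$ over $D$ stay in a bounded set as $t\to0^+$. We can therefore fix $t$ so small that the lemma applies to both complexifications and
\begin{equation}\label{eq:close}
\begin{aligned}
\varphi_t(x)&\in Y_t, &\quad \|\pi(\varphi_t(x))-\pi(x)\|&\leq1 &\quad&\text{for } x\in X_t\cap\pi^{-1}(D),\\
\psi_t(y)&\in X_t, & \|\pi(\psi_t(y))-\pi(y)\|&\leq1 &&\text{for } y\in Y_t\cap\pi^{-1}(D).
\end{aligned}
\end{equation}

\begin{claim}\label{claim:parity}
The set $X_t\cap\pi^{-1}(D)$ is a union of $p$ sheets, with $p\equiv m(X)\pmod2$. Likewise, $Y_t\cap\pi^{-1}(D)$ is a union of $q$ sheets, with $q\equiv m(Y)\pmod2$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:parity}]
Conjugation preserves $(X_\C)_t$ and each fibre of $\pi$ over $D$. Hence it permutes the $m(X)$ sheets of $(X_\C)_t$ over $D$. An invariant sheet consists of real points, since it has only one point in each fibre. Any other sheet is disjoint from its conjugate, so it has no real point. The sheets of the second kind come in pairs. The same argument applies to $Y$.
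\end{proof}

\begin{claim}\label{claim:compare}
$p=q$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:compare}]
Let $S_1,\dots,S_p$ be the parts over $D'$ of the sheets of $X_t$. By \eqref{eq:close}, each $\varphi_t(S_i)$ lies in $Y_t\cap\pi^{-1}(D)$. Being connected, it lies in a single sheet $T_i$ of $Y_t$.

Now let $T$ be any sheet of $Y_t$, and let $y$ be its point over $v$. By \eqref{eq:close}, $\psi_t(y)$ lies over $D'$, hence in some $S_i$. Then $y\in\varphi_t(S_i)$, so $T=T_i$. This proves $q\leq p$. Exchanging $(X,\varphi)$ and $(Y,\psi)$ gives $p\leq q$.
\end{proof}

The two claims give $m(X)\equiv p=q\equiv m(Y)\pmod2$.
\end{proof}

\begin{corollary}
Two real analytic germs in $\R^N$ have multiplicities of the same parity if one is carried onto the other by a homeomorphism of $(\R^N,0)$ which, together with its inverse, is differentiable at $0$.
\end{corollary}

\begin{proof}
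The derivative at $0$ is invertible by the chain rule, so Theorem \ref{thm:real} applies.
\end{proof}

The proof preserves the exact number of real sheets. The number of conjugate pairs can change, as an example from \cite{Sampaio} shows.

\begin{example}
The map $(x,y,z)\mapsto(x,y,z-(x^5y+xy^5)^{1/3})$ is tangent to the identity and takes the surface $z^3=x^5y+xy^5$ to the plane $z=0$. For the projection to $(x,y)$, the complexified surface has one real sheet and one conjugate pair. Thus $p=q=1$, while the multiplicities are $3$ and $1$.
\end{example}

\section{The generalized Gau--Lipman theorem}\label{sec:complex}

In the complex case the derivative is only $\R$-linear, so a complex change of coordinates need not turn it into the identity. We therefore compare sheets separately along each component of the tangent cone, as in \cite{Sampaio}. Claim \ref{claim:cones} rests on an observation of Ephraim \cite[Proposition 2.9]{Ephraim:product}; see also \cite[Lemma A.8]{GL}. Formula \eqref{eq:mult} is classical \cite[p.~133]{Chirka}. We prove both.

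\begin{theorem}[Sampaio]\label{thm:complex}
Let $X,Y\subset\C^N$ be complex analytic sets through $0$. Suppose that a map $\varphi\colon(\C^N,0)\to(\C^N,0)$ is real differentiable at $0$, has invertible derivative there, and restricts to a homeomorphism of germs $(X,0)\to(Y,0)$. Then $m(X)=m(Y)$.
\end{theorem}

\begin{proof}
Put $L=D\varphi_0$, and define $\psi$, $\varphi_t$ and $\psi_t$ as before. Now $\psi(y)=L^{-1}y+o(\|y\|)$. So $\varphi_t-L$ and $\psi_t-L^{-1}$ tend to $0$ uniformly on the parts of $X_t$ and $Y_t$ in any fixed bounded set. In particular, $L(C(X))=C(Y)$. We may assume that the common complex dimension $d$ of the germs is positive. Fix $\pi$ transversal to both.

\begin{claim}\label{claim:cones}
$L$ maps the $d$-dimensional irreducible components $X_1,\dots,X_r$ of $C(X)$ onto the $d$-dimensional irreducible components $Y_1,\dots,Y_r$ of $C(Y)$. Numbering them so that $Y_j=L(X_j)$, we have $m(X_j)=m(Y_j)$.
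\end{claim}

\begin{proof}[Proof of Claim \ref{claim:cones}]
Bars denote complex conjugation. Let $\iota(z)=(z,\bar z)\in\C^{2N}$. Since $\C^{2N}=\iota(\C^N)\oplus i\,\iota(\C^N)$, there is a complex linear automorphism $L_\C$ of $\C^{2N}$ with $L_\C\circ\iota=\iota\circ L$.

If $V\subset\C^N$ is an irreducible algebraic set, the Zariski closure of $\iota(V)$ is $V\times\overline V$. To see this, let $F$ be a polynomial vanishing on $\iota(V)$, and let $g$ be a holomorphic parametrization of $V$ near a regular point, defined on a ball about $0$. The holomorphic function $F\big(g(a),\overline{g(\bar b)}\big)$ vanishes for $b=\bar a$, so all its Taylor coefficients vanish. Thus $F$ vanishes on a non-empty open subset of the irreducible set $V\times\overline V$, and hence on all of it.

It follows that the irreducible components of the Zariski closure of $\iota(C(X))$ are the sets $V\times\overline V$, where $V$ runs over the components of $C(X)$. The map $L_\C$ sends them bijectively to the corresponding sets $W\times\overline W$ for $C(Y)$. If $L_\C(V\times\overline V)=W\times\overline W$, taking preimages under $\iota$ gives $L(V)=W$. This proves the first assertion.

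Finally, counting a generic fibre of $\pi\times\bar\pi$ gives $m(X_j\times\overline{X_j})=m(X_j)^2$, and similarly for $Y_j$. These two numbers agree because $L_\C$ is complex linear.
\end{proof}

Let $\Omega_X=\{h_Xh_{C(X)}\neq0\}\subset\C^d$, and let $D\subset\Omega_X$ be a closed ball. Lemma \ref{lem:sheets} gives maps $s_1,\dots,s_{m(X)}$ for $X$. It also splits $C(X)\cap\pi^{-1}(D)$ into sheets, which do not depend on $t$ because $C(X)$ is a cone.

\begin{claim}\label{claim:limit}
Each $s_i$ extends continuously to $D\times[0,\varepsilon)$, and $s_i(D,0)$ is a sheet of $C(X)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:limit}]
Fix $w\in D$. For small $\rho>0$, the closures of the sets
$$\{s_i(w',t):\ w'\in D,\ \|w'-w\|<\rho,\ 0<t<\rho\}$$
are compact, connected and nested. Their intersection is therefore non-empty and connected. It lies in the finite set $C(X)\cap\pi^{-1}(w)$, so it is a point. Thus $s_i$ has a limit at each $(w,0)$, which gives the extension. The map $s_i(\cdot,0)$ is a continuous section of $C(X)$ over $D$, so its image is a sheet.
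\end{proof}

For $u\in C(X)$ over $D$, let $k_X(u)$ be the number of indices $i$ with $s_i(\pi(u),0)=u$. This is the number of points of $X_t\cap\pi^{-1}(\pi(u))$ that tend to $u$, so it does not depend on $D$. By Claim \ref{claim:limit}, $k_X$ is locally constant on $C(X)\cap\pi^{-1}(\Omega_X)$.

Since $\pi(X_j)=\C^d$, the set $X_j^*=X_j\cap\pi^{-1}(\Omega_X)$ is a non-empty Zariski open subset of the irreducible set $X_j$. It is therefore connected and dense, and $k_X$ has a constant value $k_X(X_j)$ on it. Sorting the $m(X)$ points $s_i(w,t)$ by their limits, for a generic $w$, gives
\begin{equation}\label{eq:mult}
m(X)=\sum_{j=1}^r k_X(X_j)\,m(X_j).
\end{equation}
The same definitions and formula apply to $Y$.

\begin{claim}\label{claim:relative}
$k_X(X_j)=k_Y(Y_j)$ for every $j$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:relative}]
We repeat the argument of Claim \ref{claim:compare}. Both $X_j^*$ and $L^{-1}(Y_j^*)$ are open and dense in $X_j$, so they have a common point $u$. Take closed balls $D\subset\Omega_X$ and $E\subset\Omega_Y$ with centres $\pi(u)$ and $\pi(Lu)$. Put $k=k_X(u)$, and number the $s_i$ so that $s_i(\pi(u),0)=u$ exactly for $i\leq k$. Shrink $D$ so that $\pi\circ L$ maps $s_i(D,0)$ into the interior of $E$ for $i\leq k$. Then for small $t$ each connected set $\varphi_t(s_i(D,t))$, $i\leq k$, lies in a single sheet of $Y_t$ over $E$.

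There are $k_Y(Lu)$ sheets of $Y_t$ over $E$ whose point over $\pi(Lu)$ tends to $Lu$. Take one of them and call this point $y_t$. The points $x_t=\psi_t(y_t)\in X_t$ tend to $u$, so for small $t$ they lie over $D$. For $i>k$ we have $s_i(\pi(x_t),t)\to s_i(\pi(u),0)\neq u$. Hence, for small $t$, the point $x_t$ lies in some $s_i(D,t)$ with $i\leq k$, and the chosen sheet contains $\varphi_t(s_i(D,t))$. This proves $k_Y(Lu)\leq k_X(u)$. The reverse inequality follows by symmetry.
\end{proof}

Formula \eqref{eq:mult} and Claims \ref{claim:cones} and \ref{claim:relative} give $m(X)=m(Y)$.
\end{proof}

By the chain rule, Theorem \ref{thm:complex} contains Theorem \ref{thm:GL}.

\end{document}
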